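\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\up}{\upsilon}
\newcommand{\ress}{r_{\mathrm{ess}}}

\begin{document}
\title[A short proof of quasi-compactness]{A short proof of quasi-compactness of
transfer operators for countable Markov shifts with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka proved a Ruelle--Perron--Frobenius theorem and quasi-compactness for the
transfer operator of a summable potential on an irreducible countable Markov
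shift with holes. We give a short direct proof, which needs no Gibbs measure,
no perturbation of the potential and no decomposition into transitive
components. It also shows that, whenever the shift space is infinite, the
essential spectral radius is exactly $\theta\lam$ and every point of the open
disc of this radius is an eigenvalue of infinite multiplicity. Here $\lam$ is
the spectral radius and $\theta$ is the parameter of the metric. The peripheral
spectrum and the escape rate are recovered as well.
\end{abstract}
\maketitle

\section{Introduction and outline of main results}\label{sec:intro}
Fix a countable set $S$, a zero-one matrix $A$ indexed by $S$, and
$\theta\in(0,1)$. We write $X=X_A$ for the set of sequences
$\om=\om_0\om_1\cdots$ in $S$ with $A(\om_i\om_{i+1})=1$ for all $i$, and $\si$
for the left shift. The distance between distinct sequences is
$d(\om,\up)=\theta^{\min\{n:\,\om_n\neq\up_n\}}$, and $[w]$ is the set of points
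of $X$ beginning with the word $w$. For $f:X\to\C$ and $k\geq1$ put
\[
[f]_k=\sup\Big\{\frac{|f(\om)-f(\up)|}{d(\om,\up)}\,:\,
0<d(\om,\up)\leq\theta^k\Big\},\qquad \|f\|_k=\|f\|_\infty+[f]_k,
\]
where $\sup\emptyset=0$. Let $F^k_b(X)$ be the Banach space of functions with
$\|f\|_k<\infty$, and $C_b(X)$ that of bounded continuous functions.

Holes are described by a zero-one matrix $M\leq A$ indexed by a set
$S_0\subset S$ and extended by zero to $S\times S$. The open system is the
restriction of $\si$ to $\Si=\bigcup_{M(ab)=1}[ab]$, and the points which never
leave $\Si$ form the subshift $X_M$. Our standing hypotheses are those of
Tanaka \cite{T}:
\begin{enumerate}
\item[(A.1)] $A$ is irreducible.
\item[(A.2)] $X_M$ contains a periodic point.
\item[(A.3)] The potential $\ph:X\to\R$ has $[\ph]_{k+1}<\infty$ for some
$k\geq1$, and it is summable: $B:=\sum_{a\in S}\exp(\sup_{[a]}\ph)<\infty$.
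\end{enumerate}
The object of study is the transfer operator
\[
\LR_Mf(\om)=\sum_{a\,:\,M(a\om_0)=1}e^{\ph(a\om)}f(a\om).
\]
With $P$ denoting topological pressure, we prove the following.
\begin{enumerate}
\item[(I)] The spectral radius of $\LR_M$ is $\lam=\exp P(\ph|_{X_M})$. It has
a nonnegative eigenfunction and an eigenmeasure (Theorem \ref{th:main}(1)).
\item[(II)] On $F^k_b(X)$ the essential spectral radius is $\theta\lam$, unless
$X$ is a single periodic orbit (Theorem \ref{th:main}(2)).
\item[(III)] For irreducible $M$ of period $p$, the peripheral spectrum consists
of the $p$ solutions of $z^p=\lam^p$, all simple (Theorem \ref{th:irre}).
\item[(IV)] The escape rate is $P(\ph|_{X_M})-P(\ph)$ (Theorem \ref{th:esc}).
\end{enumerate}

These are the main results of \cite{T}, with (II) in a sharper form. There the
essential spectral radius is placed in $[\theta\lam,\lam)$, and the value
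$\theta\lam$ is stated for finitely irreducible $A$. Also, countably many
circles are excluded from the disc of eigenvalues. Earlier results required a
finiteness condition on the transition matrix: see \cite{AD,MU} for closed
systems and \cite{D} for systems with holes. Spectral gaps for general countable
shifts were obtained on other Banach spaces in \cite{Br,CS}. Tanaka's theorem is
applied in \cite{T2}, and we know of no other proof of it in this generality.

The proof in \cite{T} starts from Gibbs measures on finitely irreducible shifts.
It reaches $\LR_M$ by extending and perturbing the potential, and it uses the
theorems of Hennion, Prohorov and Lin, an exactness theorem, and block
decompositions along transitive components. We avoid all of this by proving
quasi-compactness \emph{first}. Summability says that
$\sum_{|w|=n}\|\LR_M^n\chi_{[w]}\|_k<\infty$, whatever the matrices are. So
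$\LR_M^n$ becomes compact once its argument is frozen on cylinders of length
$n$, and freezing costs only $O(\theta^n\|\LR_M^n1\|_\infty)$. The eigenfunction
and the eigenmeasure are then read off from the leading Laurent coefficient of
the resolvent at $\lam$. The same convergent series makes the eigenmeasure
countably additive.

The individual tools are classical. Approximation on cylinders, combined with
Nussbaum's formula \cite{N}, goes back to Keller \cite{Ke} and Pollicott
\cite{Po}. The closest precedent for our upper bound is Isola's extension of that
argument to an infinite alphabet \cite{I}; see also \cite[Section 4]{CIV}. Series
of the form $\sum\zeta^nu\circ\si^n$ are the usual source of eigenfunctions in
the disc \cite{Po,Ba}, and are used in \cite{T} too. The use of the leading
Laurent coefficient belongs to Krein--Rutman theory \cite{KR,Ka}, and the proof
of (III) follows Wielandt's argument for nonnegative matrices. Our contribution
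is to arrange these tools so that they apply directly to arbitrary $M$, with $g$
allowed to vanish and the pole at $\lam$ allowed to have any order.

Section \ref{sec:pre} fixes notation and Section \ref{sec:main} states the
results. Section \ref{sec:aux} contains three auxiliary propositions, from which
the theorems are deduced in Section \ref{sec:proof}. Two examples are given in
Section \ref{sec:ex}. No result of \cite{T} is used in the proofs. References to
that paper follow its arXiv text.

\section{Preliminaries}\label{sec:pre}
\subsection{Topological Markov shifts}\label{sec:shift}
A word $w_1\cdots w_n$ is \emph{$M$-admissible} if $M(w_iw_{i+1})=1$ for
$1\leq i<n$. The matrix $M$ is \emph{irreducible} if for all $a,b\in S_0$ some
$M$-admissible word of length at least two begins with $a$ and ends with $b$. The
same terms apply to $A$ and $S$. Let $W_n$ be the set of $A$-admissible words of
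length $n$. By (A.1) their cylinders are nonempty, and we fix a point
$\om^w\in[w]$ for each of them.

Suppose that $X$ is not a single periodic orbit. Then some state has two
predecessors and some state has two successors. Indeed, if either failed,
irreducibility would force a simple cycle to be the whole graph of $A$. Since
every state leads to one with two successors, every nonempty cylinder contains a
strictly decreasing sequence of cylinders. Their indicators are linearly
independent. Hence
\begin{equation}\label{eq:infdim}
\dim\{f\in F^k_b(X):f=0\text{ outside }[w]\}=\infty\qquad(w\in W_n).
\end{equation}

If $M$ is irreducible, its \emph{period} $p$ is the greatest common divisor of
the periods of the periodic points of $X_M$. The set $S_0$ then splits into
classes $S_{0,j}$, $j\in\mathbb Z/p\mathbb Z$, such that every $M$-transition
from $S_{0,j}$ ends in $S_{0,j+1}$. We put $\Si_j=\bigcup_{a\in S_{0,j}}[a]$.

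\subsection{Function spaces, pressure and essential spectrum}\label{sec:func}
From now on $F=F^k_b(X)$ and $\LR=\LR_M$. A function $f\in F$ is Lipschitz on all
of $X$ with constant $2\theta^{-k}\|f\|_k$. Thus $F$ is the algebra of bounded
Lipschitz functions, and
\begin{equation}\label{eq:comp}
\|f\circ\si^n\|_k\leq3\theta^{-k-n}\|f\|_k .
\end{equation}
Put $c=[\ph]_{k+1}\theta/(1-\theta)$ and
\[
\Lambda=\{f:X\to[0,\infty)\,:\,f(\om)\leq e^{c\,d(\om,\up)}f(\up)
\text{ whenever }d(\om,\up)\leq\theta^k\}.
\]
This convex cone is closed under pointwise limits. Since $1-e^{-x}\leq x$, every
$f\in\Lambda$ satisfies
\begin{equation}\label{eq:cone}
|f(\om)-f(\up)|\leq c\,d(\om,\up)\max\{f(\om),f(\up)\}
\qquad(d(\om,\up)\leq\theta^k).
\end{equation}
With $S_n\ph=\sum_{i<n}\ph\circ\si^i$, the pressure is
\[
P(\ph|_{X_M})=\lim_{n\to\infty}\frac1n\log Z_n,\qquad
Z_n=\sum_{w\in W_n:\,[w]\cap X_M\neq\emptyset}\ \sup_{[w]\cap X_M}e^{S_n\ph},
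\]
and $P(\ph)$ is the case $M=A$.

Let $T$ be a bounded operator on a complex Banach space. Its \emph{essential
spectral radius} $\ress(T)$ is the least $r\geq0$ such that every spectral value
$z$ with $|z|>r$ is a pole of the resolvent with a spectral projection of finite
rank. In particular, such a $z$ is an isolated eigenvalue of finite multiplicity.
Nussbaum's formula \cite{N} reads
\begin{equation}\label{eq:nuss}
\ress(T)=\lim_{n\to\infty}\big(\inf\{\|T^n-K\|:K\text{ compact}\}\big)^{1/n}.
\end{equation}
Besides elementary spectral theory, this formula and Kolmogorov's extension
theorem are the only results that we import.

\section{Main results}\label{sec:main}
The first theorem contains Theorem 3.1 and Corollary 3.2 of \cite{T}.

\begin{theorem}\label{th:main}
Suppose that (A.1)--(A.3) hold, and put $\lam=\exp P(\ph|_{X_M})$.
\begin{enumerate}[(1)]
\item The number $\lam$ is positive, and it is the spectral radius of $\LR_M$ on
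both $F^k_b(X)$ and $C_b(X)$. There are $g\in\Lambda\cap F^k_b(X)$ with
$\|g\|_\infty=1$ and a Borel probability measure $\nu$ with $\nu(X_M)=1$ such
that $\LR_Mg=\lam g$ and $\LR_M^*\nu=\lam\nu$.
\item If $X$ is not a single periodic orbit, then $\ress(\LR_M)=\theta\lam$ on
$F^k_b(X)$, and every $z\in\C$ with $|z|<\theta\lam$ is an eigenvalue with an
infinite-dimensional eigenspace. Otherwise $\ress(\LR_M)=0$.
\end{enumerate}
\end{theorem}

The next two statements are Theorems 3.4 and 3.7 of \cite{T}. We write $\nu(f)$
for $\int f\,d\nu$, and $h\otimes\nu$ for the operator $f\mapsto\nu(f)h$.

\begin{theorem}\label{th:irre}
Suppose in addition that $M$ is irreducible, with period $p$. Then
$\{g>0\}=\bigcup_{a\in S_0}[a]$ and $\operatorname{supp}\nu=X_M$. Put
$h=g/\nu(g)$, $\kappa=e^{2\pi\sqrt{-1}/p}$ and, for $0\leq i<p$,
\[
\lam_i=\lam\kappa^i,\qquad h_i=\sum_{j=0}^{p-1}\kappa^{-ij}h\chi_{\Si_j},\qquad
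\nu_i=\sum_{j=0}^{p-1}\kappa^{ij}\nu|_{\Si_j}.
\]
Each $\lam_i$ is an algebraically simple eigenvalue of $\LR_M$ on $F^k_b(X)$,
with spectral projection $\PR_i=h_i\otimes\nu_i$. Moreover
$\LR_M=\sum_i\lam_i\PR_i+\RR$, where $\PR_i\RR=\RR\PR_i=0$ and $\RR$ has spectral
radius less than $\lam$.
\end{theorem}

Taking $M=A$ gives a triplet $(\lam_A,h_A,\nu_A)$ with $\lam_A=e^{P(\ph)}$, and a
probability measure $\mu_A=h_A\nu_A$. Let $\Si^n=\bigcap_{i=0}^n\si^{-i}\Si$.

\begin{theorem}\label{th:esc}
Under (A.1)--(A.3), $\frac1n\log\mu_A(\Si^n)\to P(\ph|_{X_M})-P(\ph)$ as
$n\to\infty$.
\end{theorem}

\section{Auxiliary propositions}\label{sec:aux}
Conditions (A.1)--(A.3) are in force from here on. For $w\in W_n$ put
$G_w=\LR^n\chi_{[w]}$. Thus $G_w(\om)=e^{S_n\ph(w\om)}$ if $w\om_0$ is
$M$-admissible, and $G_w(\om)=0$ otherwise. Omitting the terms with
$G_w(\om)=0$, we have
\begin{equation}\label{eq:iter}
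\LR^nf(\om)=\sum_{w\in W_n}G_w(\om)f(w\om).
\end{equation}
Put $\beta(w)=\prod_{i=1}^n\exp(\sup_{[w_i]}\ph)$. Then $G_w\leq\beta(w)$ and
$\sum_{w\in W_n}\beta(w)\leq B^n$. So $\LR^n$ is a bounded operator on $C_b(X)$,
with norm $\ell_n:=\|\LR^n1\|_\infty\leq B^n$. Until Section \ref{sec:p1}
identifies it with $\exp P(\ph|_{X_M})$, the letter $\lam$ stands for the spectral
radius on $C_b(X)$:
\[
\lam=\lim_{n\to\infty}\ell_n^{1/n}.
\]
If $\om\in X_M$ has period $q$, then $\ell_{jq}\geq e^{jS_q\ph(\om)}$ for all
$j\geq1$. Hence $\lam>0$ by (A.2).

\begin{proposition}\label{prop:basic}
Each $G_w$ lies in $\Lambda$, and $\|G_w\|_k\leq(1+c)\beta(w)$. For $f\in F$ and
$n\geq1$,
\begin{equation}\label{eq:LY}
\|\LR^nf\|_k\leq(1+2c)\,\ell_n\big(\|f\|_\infty+\theta^n[f]_{n+k}\big).
\end{equation}
In particular, the spectral radius of $\LR$ on $F$ is also $\lam$.
\end{proposition}

\begin{proof}
Let $\delta=d(\om,\up)\leq\theta^k$ and $w\in W_n$. Since $\om_0=\up_0$, the
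numbers $G_w(\om)$ and $G_w(\up)$ vanish together. When they do not vanish,
\[
|S_n\ph(w\om)-S_n\ph(w\up)|\leq[\ph]_{k+1}(\theta+\dots+\theta^n)\delta\leq c\delta .
\]
So $G_w\in\Lambda$, and \eqref{eq:cone} gives the bound on $\|G_w\|_k$. By
\eqref{eq:iter} and \eqref{eq:cone},
\begin{align*}
|\LR^nf(\om)-\LR^nf(\up)|
&\leq\sum_wG_w(\om)|f(w\om)-f(w\up)|+\|f\|_\infty\sum_w|G_w(\om)-G_w(\up)|\\
&\leq\ell_n\theta^n[f]_{n+k}\,\delta+2c\,\ell_n\|f\|_\infty\,\delta .
\end{align*}
Together with $\|\LR^nf\|_\infty\leq\ell_n\|f\|_\infty$, this proves
\eqref{eq:LY}. The norm of $\LR^n$ on $F$ therefore lies between $\ell_n$ and
$(1+2c)\ell_n$.
\end{proof}

For $f\in F$ let $E_nf\in F$ be the function equal to $f(\om^w)$ on $[w]$ for each
$w\in W_n$. By \eqref{eq:iter},
\begin{equation}\label{eq:key}
\LR^nE_nf=\sum_{w\in W_n}f(\om^w)\,G_w,\qquad\text{where}\quad
\sum_{w\in W_n}\|G_w\|_k\leq(1+c)B^n<\infty .
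\end{equation}

\begin{proposition}\label{prop:ess}
On $F$ we have $\ress(\LR)\leq\theta\lam$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $\LR^nE_n$ is a norm-convergent sum of operators of rank at
most one, so it is compact. For $n\geq k$ the function $u=f-E_nf$ satisfies
$\|u\|_\infty\leq\theta^n[f]_k$ and $[u]_{n+k}=[f]_{n+k}\leq[f]_k$. Applying
\eqref{eq:LY} to $u$ gives
\[
\|\LR^n-\LR^nE_n\|\leq2(1+2c)\,\theta^n\ell_n .
\]
Now take $n$-th roots and use \eqref{eq:nuss}.
\end{proof}

Let $R(z)=(z-\LR)^{-1}$ be the resolvent on $F$.

\begin{proposition}\label{prop:Q}
The point $\lam$ is a pole of $R$. If $m$ is its order, the operator
$Q=\lim_{t\downarrow\lam}(t-\lam)^mR(t)$ satisfies
\[
\LR Q=Q\LR=\lam Q,\qquad |Qf|\leq Q|f|\leq\|f\|_\infty\,Q1,\qquad
Q1\in\Lambda\setminus\{0\}.
\]
\end{proposition}

\begin{proof}
The spectrum meets the circle $|z|=\lam$, and by Proposition \ref{prop:ess} it
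does so in eigenvalues. Take a corresponding eigenfunction $f$ with
$\|f\|_\infty=1$. Then $\LR^n1\geq|\LR^nf|=\lam^n|f|$. For $t>\lam$ the series
$R(t)=\sum_{n\geq0}t^{-n-1}\LR^n$ thus gives $\|R(t)1\|_\infty\geq(t-\lam)^{-1}$.
So $\lam$ is in the spectrum, and it is a pole by Proposition \ref{prop:ess}.
Consequently $Q$ exists as a limit in norm, and $Q\neq0$.

The identities follow from $\LR R(t)=R(t)\LR=tR(t)-I$. The inequalities hold for
each $R(t)$ by the series, hence for $Q$, and they force $Q1\neq0$. Finally
$\LR^n1=\sum_wG_w\in\Lambda$, so $R(t)1\in\Lambda$ and $Q1\in\Lambda$.
\end{proof}

\section{Proofs of main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{th:main}(1)}\label{sec:p1}
The function $g=Q1/\|Q1\|_\infty$ has the required properties by Proposition
\ref{prop:Q}. Fix $\xi\in X$ with $Q1(\xi)>0$, and put
\[
\tau(f)=Qf(\xi)/Q1(\xi)\qquad(f\in F).
\]
This functional is positive, and it satisfies $\tau(1)=1$,
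$|\tau(f)|\leq\|f\|_\infty$ and $\tau\circ\LR=\lam\tau$. In particular
$\tau(G_w)=\lam^n\tau(\chi_{[w]})$ for $w\in W_n$. Applying $\lam^{-n}\tau$ to
\eqref{eq:key}, we get
\begin{equation}\label{eq:add}
\tau(E_nf)=\sum_{w\in W_n}f(\om^w)\,\tau(\chi_{[w]}).
\end{equation}
The choice $f=1$, $n=1$ gives $\sum_a\tau(\chi_{[a]})=1$. The choice
$f=\chi_{[v]}$ with $v\in W_{n-1}$ gives
$\tau(\chi_{[v]})=\sum_a\tau(\chi_{[va]})$. By Kolmogorov's extension theorem
there is a Borel probability measure $\nu$ on $X$ with
$\nu([w])=\tau(\chi_{[w]})$ for all $w$.

Now \eqref{eq:add} says that $\tau(E_nf)=\nu(E_nf)$. Since $E_nf\to f$ uniformly,
$\tau=\nu$ on $F$. The finite measures $\LR^*\nu$ and $\lam\nu$ therefore agree on
cylinders, and so they are equal. If $w$ is not $M$-admissible, then $G_w=0$ and
hence $\nu([w])=0$. Thus $\nu(X_M)=1$.

It remains to identify $\lam$. If $\om\in X_M$ and $G_w(\om)>0$, then
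$w\om\in X_M$. So $\LR^n1\leq Z_n$ on $X_M$, and $\lam^n=\nu(\LR^n1)\leq Z_n$. In
the other direction, let $w\in W_n$, $v\in W_k$, $\om\in[v]$ and $w\om\in X_M$.
As $G_w\in\Lambda$,
\[
e^{S_{n+k}\ph(w\om)}\leq G_w(\om)\beta(v)\leq e^cG_w(\om^v)\beta(v).
\]
Summing over $w$ and then over $v$ yields $Z_{n+k}\leq e^cB^k\ell_n$. Hence
$Z_n^{1/n}\to\lam$, that is, $\lam=\exp P(\ph|_{X_M})$. \qed

\subsection{Proof of Theorem \ref{th:main}(2)}
If $X$ is a single periodic orbit, then $F$ is finite-dimensional and
$\ress(\LR)=0$. Assume that it is not. By Proposition \ref{prop:ess} it suffices
to prove the assertion about eigenvalues. Consider the open set $D=\{g>0\}$ and
the space
\[
N=\{u\in F:u=0\text{ outside }D,\ \LR(gu)=0\}.
\]
Let $z=\lam\zeta$ with $|\zeta|<\theta$. For $u\in N$, the series
$v=\sum_{n\geq0}\zeta^nu\circ\si^n$ converges in $F$ by \eqref{eq:comp}, and
$v=u+\zeta\,v\circ\si$. Therefore
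\[
\LR(gv)=\LR(gu)+\zeta v\,\LR g=z\,gv .
\]
The linear map $u\mapsto gv$ is injective. Indeed, if $gv=0$, then $v=0$ on $D$,
while $v=\zeta\,v\circ\si$ outside $D$. So
$\|v\|_\infty\leq|\zeta|\,\|v\|_\infty$, whence $v=0$ and $u=0$. We are left with
showing that $\dim N=\infty$.

\smallskip\noindent
\emph{Case I: $D\not\subset\Si$.} The set $D\setminus\Si$ is open, so it contains
a nonempty cylinder. Since $\LR f$ depends only on $f|_\Si$, every $u\in F$
vanishing outside that cylinder lies in $N$. Apply \eqref{eq:infdim}.

\smallskip\noindent
\emph{Case II: $D\subset\Si$.} For $\om\in D$ we have
$\lam g(\si\om)\geq e^{\ph(\om)}g(\om)>0$, so $\si D\subset D$. By (A.1) the
forward images of any nonempty cylinder cover $X$. Hence $D=\Si=X$, that is,
$g>0$ and $M=A$. By Section \ref{sec:shift} there are states $a\neq a'$ and a word
$w\in W_k$ with $aw,a'w\in W_{k+1}$. For $\psi\in F$ vanishing outside $[w]$, put
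\[
u=(\chi_{[aw]}-\chi_{[a'w]})\,e^{-\ph}g^{-1}\,(\psi\circ\si).
\]
On each of these two cylinders $\ph$ and $\log g$ are Lipschitz, hence bounded, so
$u\in F$. Also $\LR(gu)=\psi-\psi=0$. Thus $\psi\mapsto u$ is a linear injection
into $N$, and \eqref{eq:infdim} applies again. \qed

\subsection{Proof of Theorem \ref{th:irre}}
\emph{Supports.} If $\om_0\notin S_0$, then $g(\om)=\lam^{-1}\LR g(\om)=0$. Since
$\LR^kg\neq0$ and $g\in\Lambda$, there is $v\in W_k$ with $G_v\neq0$ and $g>0$ on
$[v]$. If $\om_0\in S_0$, irreducibility extends $v$ to a word $w\in W_n$ with
$G_w(\om)>0$. Then $\lam^ng(\om)\geq G_w(\om)g(w\om)>0$.

Next choose $a\in S_0$ with $\nu([a])>0$. Any word $v$ whose cylinder meets $X_M$
extends to some $w\in W_n$ with $G_w>0$ on $[a]$. So
$\nu([v])\geq\nu([w])=\lam^{-n}\nu(G_w)>0$. Hence
$\operatorname{supp}\nu=X_M$, and $\nu(g)>0$.

\smallskip\noindent
\emph{Peripheral eigenvalues.} Let $f\in F$ satisfy $\LR f=\lam\zeta f$ with
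$|\zeta|=1$. The continuous function $\LR^n|f|-\lam^n|f|$ is nonnegative and has
$\nu$-integral zero. Therefore
\begin{equation}\label{eq:mod}
\LR^n|f|=\lam^n|f|=|\LR^nf|\qquad\text{on }X_M .
\end{equation}
We claim that $f=0$ as soon as $f(\om)=0$ for one $\om\in X_M$. By
\eqref{eq:mod}, $f$ then vanishes at all iterated preimages of $\om$ in $X_M$.
These are dense in $X_M$, so $f=0$ on $X_M$. Every cylinder $[w]$ with $G_w\neq0$
meets $X_M$, so $|f|\leq\theta^n[f]_k$ on it if $w\in W_n$ and $n\geq k$. By
\eqref{eq:iter}, $\lam^n\|f\|_\infty\leq\theta^n\ell_n[f]_k$. Letting $n\to\infty$
proves the claim.

It follows that the eigenspace of $\lam\zeta$ has dimension at most one. Suppose
$f\neq0$, and let $\om\in X_M$ satisfy $\si^n\om=\om$. By \eqref{eq:mod}, all
nonzero terms of the sum $\sum_wG_w(\om)f(w\om)=\lam^n\zeta^nf(\om)$ have the same
argument. One of them is $e^{S_n\ph(\om)}f(\om)$, which is nonzero by the claim.
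So $\zeta^n=1$ for every such $n$, and $\zeta^p=1$.

\smallskip\noindent
\emph{The decomposition.} From $\LR(\chi_{\Si_j}f)=\chi_{\Si_{j+1}}\LR f$ we obtain
$\LR h_i=\lam_ih_i$ and $\nu_i\circ\LR=\lam_i\nu_i$. Also $\nu_i(h_i)=\nu(h)=1$.
Since $\nu_i$ annihilates the range of $\LR-\lam_i$, this range does not contain
$h_i$. Hence $\lam_i$ is algebraically simple. Its spectral projection has image
$\C h_i$ and kernel $(\LR-\lam_i)F$, so it equals $h_i\otimes\nu_i$. By
Proposition \ref{prop:ess} and the previous step, the rest of the spectrum is a
compact subset of $\{|z|<\lam\}$. Put $\RR=\LR(I-\sum_i\PR_i)$. \qed

\subsection{Proof of Theorem \ref{th:esc}}
Put $s_n=\nu_A(\LR^nh_A)$. For $n\geq1$ we have
$\LR^nf=\LR_A^n(\chi_{\Si^{n-1}}f)$, and so $s_n=\lam_A^n\mu_A(\Si^{n-1})$. This
gives $0\leq s_{n+1}\leq\lam_As_n$, and it reduces the theorem to
$s_n^{1/n}\to\lam$. The upper bound follows from $s_n\leq\ell_n\|h_A\|_\infty$.

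For the lower bound, Theorem \ref{th:irre} shows that $h_A>0$ and that $\nu_A$ has
full support. With $\xi$ and $\nu$ as in Section \ref{sec:p1}, we have
$Qh_A(\xi)=Q1(\xi)\nu(h_A)>0$. Thus $\nu_A(Qh_A)>0$. Consequently
\[
\Phi(z)=\sum_{n\geq0}s_nz^n=z^{-1}\nu_A\big(R(1/z)h_A\big),
\]
which is holomorphic for $|z|<1/\lam$ and meromorphic for $|z|<1/(\theta\lam)$,
has a pole at $1/\lam$. Choose a polynomial $q(z)=\sum_{j=0}^Jq_jz^j$ such that
the only singularity of $q\Phi$ in $|z|\leq1/\lam$ is a simple pole at $1/\lam$.
Then $\lam^{-n}\sum_jq_js_{n-j}$ tends to a nonzero limit. On the other hand,
$s_{n+1}\leq\lam_As_n$ gives $|\sum_jq_js_{n-j}|\leq Cs_{n-J}$ for $n>J$, with $C$
independent of $n$. Hence $\liminf_n\lam^{-n}s_n>0$. \qed

\section{Examples}\label{sec:ex}
\subsection{A pole of order two}
Let $X$ be the full shift on $\{1,2\}$, let $\ph=0$, and let $21$ be the only
transition forbidden by $M$. Then $\LR^n1=\chi_{[1]}+(n+1)\chi_{[2]}$, so $\lam=1$
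and $m=2$. The construction gives $g=\chi_{[2]}$ and $\nu=\delta_{111\cdots}$.
Here $\nu(g)=0$, and the Ces\`aro averages of $\lam^{-n}\LR^n1$ are unbounded. This
is why we work with the leading Laurent coefficient rather than with averages.

\subsection{A shift which is not finitely irreducible}
The following system appears in \cite[Section 6.2]{T}. Let $S=\{1,2,\dots\}$, and
let $M=A$ allow exactly the transitions $i\to1$ and $i\to i+1$. Let $e^\ph$ take
the values $a_i>0$ on $[i1]$ and $b_i>0$ on $[i\,(i+1)]$, where
$\sum_i(a_i+b_i)<\infty$. With $k=1$ we have $c=0$, so $g$ depends on the first
symbol only. The equation $\LR g=\lam g$ then determines $\lam$ through
\[
\sum_{i\geq1}b_1\cdots b_{i-1}\,a_i\,\lam^{-i}=1 .
\]
No finite set of states contains a predecessor of every state, so $A$ is not
finitely irreducible. Theorem \ref{th:main} nevertheless gives
$\ress(\LR)=\theta\lam$ for every $\theta\in(0,1)$.

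\end{document}
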